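\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\parskip=\medskipamount
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\q}{\theta}
\newcommand{\z}{\zeta}

\begin{document}

\begin{center}
{\Large\bf The Projective Superspace Action in Three to Six Dimensions:
Closed Form and Uniqueness}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the component form of the curved projective superspace action for
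supergravity with eight supercharges in $D=3,4,5,6$. In conformal superspace
its measure is a single $D\times D$ determinant, of the same form in every
dimension. This supplies the density formula that has been missing in six
dimensions. We then classify, with no ansatz, all projective-invariant local
functionals linear in a projective multiplet of any weight. It follows that
the action is unique, and that projective invariance and local supersymmetry
are equivalent conditions on it. Finally, we prove that the action vanishes
precisely when the Lagrangian is the sum of an arctic and an antarctic
multiplet.
\end{abstract}

\section{Introduction}

Off-shell matter with eight supercharges has an efficient description in
projective superspace \cite{KLR}. Kuzenko and Tartaglino-Mazzucchelli
\cite{KT1} first coupled it to supergravity, using Howe's minimal multiplet in
five dimensions \cite{Howe}. Their main result is a component action with
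eleven terms, associated with a weight-two projective Lagrangian. Once the term
with four spinor derivatives is prescribed, this action is fixed by projective
invariance, that is, by independence of an auxiliary isotwistor $u^-$. They
also noted that in anti-de Sitter superspace this requirement and supersymmetry
select the same functional \cite{KTAdS}.

The calculation behind \cite{KT1} appeared in \cite{KT2}, together with a
manifestly supersymmetric form of the action. Curved projective superspace was
then developed for conformal supergravity in five \cite{KT3}, four
\cite{KLRT}, three \cite{KLT} and six \cite{LT} dimensions. The component
action in $D=4$ was derived in \cite{KT4}, transferred to conformal superspace
in \cite{BN}, and obtained from a closed five-form in \cite{Butter}. In $D=3$
it is known on anti-de Sitter backgrounds \cite{BKT}, and there is a separate
action principle for linear multiplets \cite{KN}. In $D=6$ the reduction was
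left open in \cite{LT}, and Arias, Linch and Ridgway \cite{ALR} reported that
their attempts to derive it from a closed six-form had failed. The
six-dimensional superform action found later \cite{BKNTh} starts from a
different superfield, $A_\al{}^{ijk}$. To our knowledge, the component action
for a general projective Lagrangian on a general background has not been given
in $D=6$ or $D=3$. The existing uniqueness statements come from iterative
calculations, done in one dimension at a time from a prescribed leading term.

Below we treat $D=3,4,5,6$ together and establish three results.\\
(i) The component action has a closed form. In conformal superspace its measure
is the determinant (\ref{det}), whose full expansion is (\ref{expanded}). It
comes from a closed super $D$-form, which in $D=6$ answers the question of
\cite{ALR}.\\
(ii) On any fixed background, every projective-invariant local functional of a
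weight-$n$ multiplet is obtained by multiplying it with an $O(2-n)$ multiplet
and applying this action. For $n=2$ the action is therefore unique up to a
constant, with no condition on its leading term. If the leading term is that of
\cite{KT1}, projective invariance is equivalent to local supersymmetry.\\
(iii) The action vanishes if and only if the Lagrangian is the sum of an arctic
and an antarctic multiplet.\\
In $D=4,5$ the functional in (i) is the known one, and only its closed form is
new. The ``if'' part of (iii) is also known \cite{KT1}.

Our tools have a history. Analytic Lagrangians were treated as densities on a
space with half the Grassmann coordinates in harmonic superspace \cite{GIOS},
in flat projective superspace \cite{Neitzke}, and in appendix B of
\cite{Butter}; see also \cite{RS}. Normal coordinates \cite{McArthur} were
applied to density formulae in \cite{GKS,KT4,Butter}, and closed superforms in
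\cite{GGKS}. The arguments for (ii) and (iii) are elementary versions of Serre
duality and of the Penrose transform.

Section 2 lists the geometric input, and section 3 solves the constraints on
projective multiplets. The action is constructed and evaluated in section 4,
where we also recover coefficients of \cite{KT1}. Sections 5 and 6 contain the
proofs of (ii) and (iii).

\section{Superspace geometry}

Consider a curved superspace $\cM^{D|8}$ with covariant derivatives
$\cD_A=(\cD_a,\cD^i_\al)$, where $i=1,2$ and $\al=1,\dots,4$. In $D=4$ the index
$\al$ combines dotted and undotted indices. In $D=3$ it combines the spinor
index with that of the second SU(2) factor of the $R$-symmetry group. We take
the space-time $\cM_0$ to be connected and all bundles to be trivial. The
structure group $H$ contains SU(2), and we use the conventions of \cite{KT1}:
$[J^{kl},\cD^i_\al]=\ve^{i(k}\cD^{l)}_\al$ and $\ve^{12}=1$.

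For isotwistors $u^\pm_i$ normalized by $u^{+i}u^-_i=1$, put
$\cD^\pm_\al=u^\pm_i\cD^i_\al$, $J^{\pm\pm}=u^\pm_iu^\pm_jJ^{ij}$ and
$J^0=-2u^+_iu^-_jJ^{ij}$. The superscripts give the $J^0$ charge, and
\begin{equation}
[J^{++},\cD^-_\al]=\cD^+_\al~,\qquad [J^{--},\cD^+_\al]=-\cD^-_\al~,\qquad
[J^{\pm\pm},\cD^\pm_\al]=0~.
\label{su2}
\end{equation}
Besides the usual action of $H$ on $\cD_A$, we need two properties of the
geometry.\\
(G1) The commutator $[\cD^i_\al,\cD_a]$ contains no $\cD_b$, and
\begin{equation}
\{\cD^i_\al,\cD^j_\bt\}=-2\ri\,\ve^{ij}\g^a_{\al\bt}\,\cD_a
+(\text{generators of }H)~,
\label{G1}
\end{equation}
where the $\g^a$ are linearly independent constant antisymmetric matrices.\\
(G2) The anticommutator $\{\cD^+_\al,\cD^+_\bt\}$ contains no $J^{--}$.

Both hold for Howe's geometry \cite{KT1} and for the formulations of
\cite{KT3,KLRT,KLT,LT}. They also hold in conformal superspace, constructed for
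$D=3,4,5,6$ in \cite{BKNT3}, \cite{Butter4}, \cite{BKNT5} and \cite{BKNTh},
respectively. There $H$ includes the dilatation $\mathbb D$ and the special
generators $S$ and $K$, and one more property is available.\\
(G3) The brackets are those of the superconformal algebra, plus terms whose
coefficients are polynomials, without constant term, in a superfield $W$ and
its covariant derivatives (and their conjugates). The superfield $W$ has
dimension one and is an SU(2) singlet.\\
We use (G3) only in subsection 4.2.

We regard $\cD_A$ and the generators of $H$ as a basis of vector fields on the
principal $H$-bundle $\cP$ over $\cM^{D|8}$. The group SU(2) is complexified,
along with the generators on which it acts. The pair $(u^+,u^-)$ is then a
point of the ${\rm SL}(2,\mathbb C)$ fibre, on which all functions depend
holomorphically. Let $\cF^+$ be spanned by all basis fields except
\begin{equation}
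V_\cA=(\cD_a\,,\ J^{--},\ \cD^-_\al)~,
\end{equation}
and let $\cF^-$ be spanned by all except $(\cD_a,J^{++},\cD^+_\al)$. By (G1)
and (G2), $\cF^+$ is closed under brackets. By SU(2) covariance, so is $\cF^-$.

For $Y\in\cF^+$ write $[Y,V_\cA\}=C_\cA{}^\cB V_\cB$ modulo $\cF^+$, and set
$\tau(Y)={\rm str}\,C$. Counting charges and dimensions gives
\begin{equation}
\tau(J^0)=-2+4=2~,\qquad \tau(\mathbb D)=D-2~.
\end{equation}
On the other basis fields of $\cF^+$ the supertrace vanishes; for $\cD^+_\al$
this follows from (G1). The Jacobi identity gives
$Y\tau(Y')-Y'\tau(Y)=\tau([Y,Y'])$ for even $Y,Y'\in\cF^+$.

\section{Projective supermultiplets}

A projective multiplet of weight $n$ over an open set $U\subset\mathbb CP^1$ is
a function $Q$ on the part of $\cP$ where $[u^+]\in U$, such that
\begin{equation}
YQ=\frac n2\,\tau(Y)\,Q~,\qquad Y\in\cF^+~.
\label{proj}
\end{equation}
This is the standard definition. It says that $Q(z,u^+)$ is a scalar of degree
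$n$ in $u^+$, obeys $\cD^+_\al Q=0$, and is inert under any central charge. In
conformal superspace it also says that $Q$ is primary of dimension $n(D-2)/2$.

Fix the direction $p\in\mathbb CP^1$ of $u^-$, which we call the pole, and let
$U_p=\mathbb CP^1\setminus\{p\}$. In a suitable basis
\begin{equation}
u^+_i=(-\z,1)~,\quad u^-_i=(1,0)~,\qquad
\cD^+_\al=\cD^2_\al-\z\cD^1_\al~,\quad \cD^-_\al=\cD^1_\al~,
\label{chart}
\end{equation}
and the pole is $\z=\infty$. Component reduction requires an embedding of
$\cM_0$ in superspace and a gauge along it. Together with (\ref{chart}) these
define a map $s:\cM_0\times U_p\to\cP$. A vertical bar denotes pull-back by
$s$. The vielbein, gravitino and SU(2) gauge field are defined as in
\cite{KT1} by
$s_*\pa_m=e_m{}^a(\cD_a-\Psi_a{}^\al_i\cD^i_\al-\phi_a{}^{ij}J_{ij}-\dots)$,
where the dots stand for the other generators of $H$. Hence
\begin{equation}
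s_*\pa_\z=J^{--}~,\qquad
s_*\pa_m=e_m{}^a\big(\cD_a-\Psi_a^{\al-}\cD^+_\al-\phi_a^{--}J^{++}\big)
\mod\cF^-~.
\label{tangent}
\end{equation}
No Wess-Zumino gauge is assumed.

Introduce four Grassmann variables $\q^\al$ and, for any function $Q$ on $\cP$,
put
\begin{equation}
\hat Q(x,\z,\q)=\big(\re^XQ\big)\big|~,\qquad X=\q^\al\cD^-_\al~.
\label{hat}
\end{equation}
This is the pull-back by a map
$\sigma:\cM_0\times U_p\times\mathbb C^{0|4}\to\cP$. The tangent vectors of
$\sigma$ span a complement to $\cF^+$. We call any map with this property a
slice. The following fact will be used repeatedly.

{\it For $U\subset U_p$, the map $Q\mapsto\hat Q$ is a bijection from the
weight-$n$ multiplets over $U$ onto all functions of $(x,\z,\q)$ that are
smooth in $x$ and holomorphic in $\z\in U$. Its inverse is a differential
operator with coefficients holomorphic on $U_p$.}

To prove it, fix a gauge on all of $\cM^{D|8}$, so that $Q$ becomes a function
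on $\cM^{D|8}\times U$. The remaining constraints are the four first-order
equations $\cD^+_\al Q=0$. By the closure of $\cF^+$ and the identity for
$\tau$, the anticommutators of these operators are linear combinations of the
operators themselves. Complete $(x,\z,\q)$ to a coordinate system by four odd
functions $\eta^\al$ that vanish on the image of the slice. At $\eta=0$ the
gauge-fixed $Q$ equals $\hat Q$ up to an invertible factor.

By transversality, the constraints can be recombined into $P_\al Q=0$ with
$\{P_\al,\eta^\bt\}=\dl_\al^\bt$. Then $\{P_\al,P_\bt\}$ commutes with every
$\eta^\g$. Being a combination of the $P_\g$, it must vanish. Therefore the
unique solution with value $Q_0$ at $\eta=0$ is
\begin{equation}
Q=\prod_{\al=1}^4\big(1-\eta^\al P_\al\big)\,Q_0\qquad(\text{no sum over }\al)~,
\label{solve}
\end{equation}
which proves the claim.

We say that $Q$ has order $k$ if $\hat Q=O(\q^k)$. By (\ref{solve}), this means
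that $Q$ vanishes to order $k$ along $\cM_0$, so the notion does not depend on
$p$. Choose Grassmann coordinates $\vartheta^\al_i$ that vanish on $\cM_0$ and
satisfy $\cD^i_\al\vartheta^\bt_j|=\dl^\bt_\al\dl^i_j$. The leading term of a
multiplet of order $k$ is then
\begin{equation}
q_{\al_1\dots\al_k}(x,u^+)\,\vartheta^{+\al_1}\cdots\vartheta^{+\al_k}~,\qquad
\vartheta^{+\al}=\vartheta^\al_iu^{+i}~,
\label{leading}
\end{equation}
where $q$ has degree $n-k$ in $u^+$. Over $U\subset U_p$, every such $q$ occurs.

Take the circle $|\z|=1$ as a reference contour. A multiplet is tropical if it
is defined near this circle. It is arctic if it is defined near the disc
$|\z|\le1$, and antarctic if it is defined near the disc $|\z|\ge1$, including
$\z=\infty$.

\section{Supersymmetric action in closed form}

\subsection{Action principle}

For any slice, with coordinates $y^M=(x^m,\z,\q^\al)$, write
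\begin{equation}
\sigma_*\pa_M=\cE_M{}^\cA V_\cA\mod\cF^+~,\qquad
\cE={\rm Ber}\,(\cE_M{}^\cA)~.
\end{equation}
Let $\cL$ be a weight-two multiplet, compactly supported in $x$ and defined near
a closed contour $C$. With $\hat\cL=\sigma^*\cL$, we define
\begin{equation}
S(\cL)=-\frac1{2\pi}\oint_C\rd\z\int\rd^Dx\,\rd^4\q\ \cE\,\hat\cL~,\qquad
\int\rd^4\q\,\q^\al\q^\bt\q^\g\q^\dl=-\frac14\ve^{\al\bt\g\dl}~.
\label{action}
\end{equation}
The normalization is chosen to match \cite{KT1}, where
$(\cD^-)^4=-\frac1{96}\ve^{\al\bt\g\dl}\cD^-_\al\cD^-_\bt\cD^-_\g\cD^-_\dl$.

{\it The functional (\ref{action}) is invariant under all supergravity gauge
transformations and does not depend on $u^-$.}

Indeed, any infinitesimal deformation of a slice decomposes as
$\xi^M\sigma_*\pa_M+Y$ with $Y\in\cF^+$. The first part is a change of
coordinates. The second gives $\dl\cE_M{}^\cA=-\cE_M{}^\cB C_\cB{}^\cA$, because
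$\cF^+$ is closed. Thus it changes $\cE$ by $-\tau(Y)\cE$, and this cancels the
change $\tau(Y)\hat\cL$ of the Lagrangian. Altogether
\begin{equation}
\dl\big(\cE\hat\cL\big)=(-1)^M\pa_M\big(\xi^M\cE\hat\cL\big)~,
\label{var}
\end{equation}
and $S$ is unchanged. A gauge transformation of all the fields is equivalent to
a displacement of $s$, so it is a special case.

Two choices of $u^-$ are related, away from their poles, by
$u^-\to u^-+b\,u^+$ followed by $u^\pm\to c^{\pm1}u^\pm$, with $b$ and $c$
holomorphic in $\z$. The first step is reached through the slices built from
$u^-+t\,b\,u^+$, $0\le t\le1$, to which (\ref{var}) applies. The second moves
the slice along $J^0\in\cF^+$ and rescales $\q$, so it leaves the integral
unchanged. This proves independence of $u^-$, even when the two poles lie on
opposite sides of $C$. By Cauchy's theorem, applied with the pole at
$\z=\infty$ or at $\z=0$, the action on $|\z|=1$ vanishes for arctic and for
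antarctic Lagrangians.

The function $\cE\hat\cL$ plays the role of the flat Lagrangian anticipated in
the last section of \cite{KT1}, with (\ref{var}) as its $\Lambda$-transformation.
We now compute $\cE$ for the slice (\ref{hat}). Let $T=[\ \cdot\ ,X]$.
Differentiating (\ref{hat}) and moving $\re^X$ to the left gives
\begin{equation}
\sigma_*\pa_m=\re^T(s_*\pa_m)~,\qquad \sigma_*\pa_\z=J^{--}~,\qquad
\sigma_*\Big(\xi^\al\frac\pa{\pa\q^\al}\Big)=\frac{\re^T-1}T\,(\xi^\al\cD^-_\al)~.
\label{rows}
\end{equation}
Here the component fields in $s_*\pa_m$ are treated as constants, and any
structure function produced by $T$ is to be replaced by its hatted value. The
middle equation uses $TJ^{--}=0$.

Since $T$ preserves $\cF^-$, the last two vectors in (\ref{rows}) have no
$\cD_a$ component. The matrix $\cE_M{}^\cA$ is therefore block triangular, and
\begin{equation}
\cE=\frac{\det E_m{}^a}{\det N_\al{}^\bt}~.
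\label{general}
\end{equation}
Here $E_m{}^a$ is the coefficient of $\cD_a$ in $\re^T(s_*\pa_m)$, and
$\xi^\al N_\al{}^\bt$ is the coefficient of $\cD^-_\bt$ in the last vector. Only
the three terms displayed in (\ref{tangent}) contribute to $E_m{}^a$. All series
terminate at $T^4$. Formula (\ref{general}) holds in every geometry obeying
(G1) and (G2).

\subsection{Conformal superspace}

Assign to each object the grade $g=(\text{dimension})+\frac12(J^0\text{ charge})$.
The basis fields $\cD_a$, $\cD^+_\al$ and $J^{++}$ have $g=1$. All the others
have $g\le0$, and $\cD^-_\al$ has $g=0$. Thus $T$ preserves the grade.

By (G3), $W$ has $g=1$. No covariant derivative lowers the grade, so every
$W$-dependent coefficient has $g\ge1$. Consequently, if $V$ is a basis field,
the $W$-dependent terms in $T^kV$ multiply basis fields of grade strictly less
than $g(V)$. They can contribute neither to $E_m{}^a$ nor to $N_\al{}^\bt$.

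Both matrices may therefore be computed in the flat superconformal algebra.
With $\q\g^a\xi=\q^\al\g^a_{\al\bt}\xi^\bt$, eqs. (\ref{su2}) and (\ref{G1}) give
\begin{equation}
T\cD^-_\al=T\cD_a=0~,\qquad T(\xi^\al\cD^+_\al)=-2\ri\,(\q\g^a\xi)\,\cD_a~,\qquad
TJ^{++}=\q^\al\cD^+_\al~.
\end{equation}
It follows that $N=1$. With $e=\det e_m{}^a$, we arrive at our main formula:
\begin{equation}
\boxed{\ \cE=e\,\det\Big(\dl_b^a+2\ri\,\q\g^a\Psi^-_b+\ri\,\q\g^a\q\,\phi_b^{--}\Big)\ }
\label{det}
\end{equation}
It is valid for an arbitrary off-shell background in $D=3,4,5,6$.

To expand it, put $\lambda^a_{b\al}=\g^a_{\al\bt}\Psi_b^{\bt-}$, and let
$\dl^{cd}_{ab}$ and $\dl^{def}_{abc}$ be antisymmetrizers of unit weight. Terms
with two factors of $\phi^{--}$ vanish by antisymmetry. The term quartic in the
gravitino also vanishes. Its coefficient is the polarization of
$\det(\g^a\pi,\g^b\pi,\g^c\pi,\g^d\pi)$ in a commuting spinor $\pi$, and these
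four columns are all annihilated by $\pi$. What remains is
\begin{align}
S(\cL)={}&\frac1{8\pi}\oint_C\rd\z\int\rd^Dx\,e\,\ve^{\al\bt\g\dl}\Big[
\frac1{24}\cD^-_\al\cD^-_\bt\cD^-_\g\cD^-_\dl
+\frac\ri3\lambda^a_{a\al}\cD^-_\bt\cD^-_\g\cD^-_\dl\nonumber\\
&-\Big(2\dl^{cd}_{ab}\lambda^a_{c\al}\lambda^b_{d\bt}
+\frac\ri2\g^a_{\al\bt}\phi_a^{--}\Big)\cD^-_\g\cD^-_\dl\nonumber\\
&+\Big(4\dl^{cd}_{ab}\g^a_{\al\bt}\phi_c^{--}\lambda^b_{d\g}
-8\ri\,\dl^{def}_{abc}\lambda^a_{d\al}\lambda^b_{e\bt}\lambda^c_{f\g}\Big)\cD^-_\dl
\nonumber\\
&+12\ri\,\dl^{def}_{abc}\g^a_{\al\bt}\phi_d^{--}\lambda^b_{e\g}\lambda^c_{f\dl}
\Big]\cL\Big|~.
\label{expanded}
\end{align}
For $D=6$, the $\g^a_{\al\bt}$ are the usual chiral gamma matrices.

The integrand is the pull-back of a superform. Fix a gauge on $\cM^{D|8}$, and
let $\mathbf e^a$, $\mathbf\Psi$ and $\mathbf\Phi$ be the superspace one-forms
that restrict to $e^a$, $\Psi$ and $\phi$. Then $S=\int_{\cM_0}{\cal J}$, where
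\begin{equation}
{\cal J}=-\frac1{2\pi}\oint_C\rd\z\int\rd^4\q\,\big(\re^X\cL\big)
\bigwedge_{a=0}^{D-1}\Big(\mathbf e^a+2\ri\,\q\g^a\mathbf\Psi^-
+\ri\,\q\g^a\q\,\mathbf\Phi^{--}\Big)~.
\label{form}
\end{equation}
This $D$-form is closed. By (\ref{var}), $S$ is stationary under every
displacement $\xi$ of every embedding of $\cM_0$. Hence the pull-back of
$\iota_\xi\rd{\cal J}$ vanishes pointwise. At a given point the gravitino of an
embedding is arbitrary. Expanding in its powers shows that each component of
$\iota_\xi\rd{\cal J}$ is zero, and so $\rd{\cal J}=0$.

\subsection{The minimal multiplet in five dimensions}

As a check, we apply (\ref{general}) directly to the covariant derivative
algebra of \cite{KT1}, in which $\g^a=\Gamma^a$. Its torsion $S^{ij}$ obeys
$\cD^-_\al S^{--}=0$. Modulo $\cF^-$, that algebra gives
$TJ^{++}=\q^\al\cD^+_\al$ and
\begin{equation}
T\cD_b=\tfrac12S^{--}\q^\bt(\Gamma_b)_\bt{}^\g\cD^+_\g~,\qquad
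T(\xi^\al\cD^+_\al)=-2\ri(\q\Gamma^a\xi)\cD_a+3\ri S^{--}\q^\al\xi_\al J^{++}~.
\end{equation}
Put $\q^2=\q^\al\q_\al$ and $\kappa=-\ri S^{--}\q^2$. Then
\begin{equation}
T^2\cD_b=\kappa\cD_b-\tfrac{3\ri}2(S^{--})^2(\q\Gamma_b\q)J^{++}~,\qquad
T^2J^{++}=-2\ri(\q\Gamma^a\q)\cD_a-3\kappa J^{++}~.
\end{equation}
We use the Fierz identities $\q^2\,\q\Gamma^a\q=0$,
$(\q\Gamma^a\q)(\q\Gamma_b\q)=\dl^a_b(\q^2)^2$ and
$\q^\al\xi_\al\,\q\Gamma^a\q=-\q^2\,\q\Gamma^a\xi$. The coefficients of $\cD_a$ in
$T^4\cD_b$, $T^3(\xi^\al\cD^+_\al)$ and $T^4J^{++}$ are found to be
$4\kappa^2\dl^a_b$, $-8\ri\kappa\,\q\Gamma^a\xi$ and $0$. Thus
\begin{equation}
e_b{}^mE_m{}^a=\Big(1+\frac\kappa2+\frac{\kappa^2}6\Big)\dl^a_b
+2\ri\Big(1+\frac{2\kappa}3\Big)\q\Gamma^a\Psi_b^-+\ri\,\q\Gamma^a\q\,\phi_b^{--}~.
\end{equation}

Next, $T(\xi^\al\cD^-_\al)=4\ri S^{--}\q^\al\xi^\bt M_{\al\bt}$ up to a multiple of
$J^{--}$, which never contributes to $N$. So $T^2$ acts on $\xi^\al$ through the
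matrix $R_\al{}^\bt=2\ri S^{--}(\q^2\dl_\al^\bt-\q_\al\q^\bt)$, for which
${\rm tr}R=-10\kappa$ and ${\rm tr}R^2=20\kappa^2$. From $N=1+R/6+R^2/120$ we get
$(\det N)^{-1}=1+\frac53\kappa+\frac32\kappa^2$. Altogether,
\begin{equation}
\cE=e\Big(1+\frac{25}6\kappa+9\kappa^2\Big)
\det\Big(\dl^a_b+2\ri\big(1+\tfrac16\kappa\big)\q\Gamma^a\Psi^-_b
+\ri\,\q\Gamma^a\q\,\phi_b^{--}\Big)~.
\label{howe}
\end{equation}
Since $\int\rd^4\q\,\q^2\q^\al\q^\bt=\frac12\ve^{\al\bt}$ and
$\int\rd^4\q\,(\q^2)^2=-2$, the terms free of $\Psi$ and $\phi$ are
\begin{equation}
(\cD^-)^4-\frac{25}{24}\ri\,S^{--}(\cD^-)^2+18\,S^{--}S^{--}~,
\end{equation}
exactly as in \cite{KT1}. The next section shows that the two functionals agree
in full, so (\ref{howe}) sums the eleven terms of \cite{KT1}.

\section{Projective invariance and uniqueness}

Fix a background. Let $U\subset U_p$ be connected and open, and let $C\subset U$
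be a circle. A local functional over $U$ is an expression
\begin{equation}
I(Q)=\oint_C\rd\z\int\rd^Dx\,({\cal O}Q)\big|~,
\end{equation}
where $Q$ is a weight-$n$ multiplet, compactly supported in $x$ and defined
near $C$. Here ${\cal O}$ is any linear differential operator of finite order,
with coefficients smooth in $x$ and holomorphic in $\z\in U$. We impose no
covariance, no dimension counting, and no restriction on how ${\cal O}$ depends
on the background. The actions of \cite{KT1,KT4} are local functionals over
$U_p$.

{\it Every local functional over $U$ has the form}
\begin{equation}
I(Q)=S(fQ)
\label{dual}
\end{equation}
{\it for a unique multiplet $f$ of weight $2-n$ over $U$.}

By section 3, $({\cal O}Q)|$ is a linear combination of derivatives of the
$\q$-components of $\hat Q$. Integrating by parts in $x$ and $\z$ brings $I$ to
the form $-\frac1{2\pi}\oint\rd\z\int\rd^Dx\,\rd^4\q\,\rho\,\hat Q$, with $\rho$
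holomorphic on $U$. As $\cE$ is invertible, $\rho/\cE=\hat f$ for some multiplet
$f$ of weight $2-n$, and this gives (\ref{dual}). For uniqueness, center $C$ at
$\z=0$ and take $\hat Q=h(x)\z^k\q^{\al_1}\cdots\q^{\al_l}$ with $k\in\mathbb Z$.
The resulting values of $I$ determine every Laurent coefficient of $\rho$.

Three characterizations of the action follow from (\ref{dual}).

{\it {\rm (A)} Let $I$ and $I'$ be local functionals over $U_p$ and $U_{p'}$,
with $p\ne p'$, that agree on one circle avoiding both poles. Then
$I(Q)=S(fQ)$, where $f$ is a polynomial in $u^+$ of degree $2-n$. In
particular, $I=0$ for $n>2$, and $I$ is a constant multiple of $S$ for $n=2$.}

Write $I=S(f\,\cdot)$ and $I'=S(f'\,\cdot)$. Because $S$ does not depend on the
pole, $f=f'$ near the circle, and hence on the connected set
$U_p\cap U_{p'}$. So $f$ is holomorphic on all of $\mathbb CP^1$. Being
homogeneous of degree $2-n$, it is a polynomial, and it vanishes if $n>2$. For
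$n=2$ it is independent of $u^+$, so it is annihilated by all generators of $H$
and by $\cD^i_\al$. Eq. (\ref{G1}) then gives $\cD_af=0$, and $f$ is constant.

Conversely, $S(fQ)$ is projective invariant for every $O(2-n)$ multiplet $f$.
Thus (A) classifies all projective-invariant local functionals. For $n=0$ they
are the vector-tensor couplings of \cite{KT1}, and for $n=1$ they correspond to
on-shell hypermultiplets.

{\it {\rm (B)} Let $n=2$, and let $I$ be a local functional over an annulus
around $|\z|=1$. If $I$ vanishes on all arctic and all antarctic Lagrangians,
then it is a constant multiple of $S$.}

Testing with $\hat Q=h(x)\z^k\q^{\al_1}\cdots\q^{\al_l}$, $k\ge0$, shows that
$\cE\hat f$ has no negative powers of $\z$. So $f$ is arctic. The same argument
with the pole at $\z=0$ shows that $f$ is antarctic. It is therefore globally
defined, and constant as in (A).

For the last statement, call $I$ normalized if on Lagrangians of order four it
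equals
\begin{equation}
-\frac1{2\pi}\oint_C\rd\z\int\rd^Dx\,e\,(\cD^-)^4\cL\big|~.
\label{norm}
\end{equation}
This is so whenever $I$ consists of (\ref{norm}) and terms with fewer
derivatives, as in \cite{KT1}. By (\ref{dual}), $I$ is normalized exactly when
$f|=1$.

{\it {\rm (C)} Let $n=2$, and let a normalized local functional over $U_p$ be
given for each background. If it is invariant under local supersymmetry, then it
equals $S$.}

A supersymmetry transformation displaces $s$ along $\epsilon^\al_i\cD^i_\al$,
with $\cL$ held fixed as a function on $\cP$. Both $I$ and $S$ are invariant, so
the uniqueness in (\ref{dual}) shows that the function $f$ on $\cP$ is also
unchanged. Invariance is complex linear in the parameter. We may therefore take
$\epsilon^\al_i=\q^\al u^-_i$ and iterate to obtain the finite, nilpotent
displacement $\re^X$. Normalization on the displaced background reads
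$(\re^Xf)|=1$. Hence $\hat f=1$, and $f=1$ by section 3.

For normalized functionals, then, projective invariance, local supersymmetry,
and vanishing on arctic and antarctic Lagrangians are equivalent. Each holds if
and only if $I=S$. The coincidence noted in \cite{KT1} thus extends to every
supergravity background in $D=3,4,5,6$.

Statement (A) also identifies $S$ with the actions in the literature. The
component actions of \cite{KT1,KT4} are projective invariant, so they equal $S$
up to the normalization of their leading terms. The actions of \cite{KLT,LT}
have the form
\begin{equation}
\oint_Cu^+_i\rd u^{+i}\int\rd^Dx\,\rd^8\vartheta\,E\ \Theta\,\cL~,\qquad
\Delta^{(4)}\Theta=1~.
\label{full}
\end{equation}
Here $E$ is the full superspace density and $\Delta^{(4)}$ is the fourth-order
analytic projector. As shown in those papers, (\ref{full}) does not depend on
the choice of the weight $-4$ superfield $\Theta$.

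For each $p$, take $\Theta=\Omega/\Delta^{(4)}\Omega$ with
$\Omega=\eta^1\eta^2\eta^3\eta^4$. The denominator is invertible over $U_p$, so
(\ref{full}) is a local functional over $U_p$, and (A) applies. On Lagrangians
of order four, $\Theta\cL$ is already of eighth order in $\vartheta$. No
curvature term then contributes, so the constant of proportionality is the one
found in flat superspace. Hence (\ref{action}) and (\ref{general}) give the
component form of (\ref{full}). Whenever a conventional geometry arises from
conformal superspace by gauge fixing, (A) likewise shows that its action is
given by (\ref{det}).

\section{Lagrangians with vanishing action}

Let $C$ be the circle $|\z|=1$, oriented counterclockwise. All Lagrangians and
densities in this section have compact support in $x$. We write
$\cL\simeq\cL'$ if $\cL-\cL'$ is the sum of an arctic and an antarctic
multiplet. For a density $\mu(x)$, let $\cL_\mu$ be the multiplet of order four
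defined by
\begin{equation}
\int\rd^4\q\ \cE\hat\cL_\mu=\frac\ri\z\,\mu~,\qquad\text{so that}\qquad
S(\cL_\mu)=\int\rd^Dx\,\mu~.
\end{equation}

{\it Every tropical Lagrangian satisfies $\cL\simeq\cL_\mu$ for some $\mu$, and
$\cL_\mu\simeq0$ if and only if $\mu=\pa_mv^m$ for a vector density $v^m$.
Consequently, $S(\cL)=0$ if and only if $\cL\simeq0$.}

Suppose $\cL$ has order $k$, so that the coefficient $q$ in (\ref{leading}) has
degree $2-k$. In its Laurent expansion, the powers $\z^j$ with $j\ge0$ are
regular on the northern disc. Those with $j\le2-k$ are regular on the southern
disc. For $k\le3$ the two ranges cover all integers. By section 3, the two parts
of $q$ extend to an arctic and an antarctic multiplet of order $k$, and
subtracting them raises the order of $\cL$. At $k=4$ only the power $\z^{-1}$
cannot be removed. This proves $\cL\simeq\cL_\mu$.

If $\cL_\mu\simeq0$, then $\int\mu=0$. On a connected manifold this means that
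$\mu$ is the divergence of a compactly supported vector density. It remains to
show that every divergence gives $\cL_\mu\simeq0$.

Choose an antisymmetric $w_{\al\bt}(x)$. The coefficient in (\ref{leading}) has
degree zero for $k=2$. So there are an arctic $\Lambda_N$ and an antarctic
$\Lambda_S$, both of weight two and order two, with the same leading term
$w_{\al\bt}\vartheta^{+\al}\vartheta^{+\bt}$. Their difference has order three.
Applying the reduction above and absorbing the subtracted terms, we may assume
that
\begin{equation}
\Lambda_S-\Lambda_N=\cL_\mu
\label{diff}
\end{equation}
for some $\mu$, which we now compute.

For a function $h(x)$, let $h_N$ and $h_S$ be the weight-zero multiplets that
equal $h(x)$ on the slices with poles at $\z=\infty$ and $\z=0$, respectively.
Both satisfy $\cD^i_\al h_{N,S}|=0$ and $\cD_ah_{N,S}|=e_a{}^m\pa_mh$, and both
are annihilated on $\cM_0$ by the generators of $H$. From
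$\cD^2_\al h_S=\z\cD^1_\al h_S$ and (\ref{G1}) we obtain
\begin{equation}
0=\cD^2_{[\al}\cD^2_{\bt]}h_S\big|
=\z^2\,\cD^1_{[\al}\cD^1_{\bt]}h_S\big|+2\ri\z\,\g^a_{\al\bt}e_a{}^m\pa_mh~.
\end{equation}
On the slice with pole at $\z=\infty$, therefore,
\begin{equation}
\hat h_S-\hat h_N=\frac\ri\z\,(\q\g^a\q)\,e_a{}^m\pa_mh+O(\q^3)~.
\end{equation}
The multiplet $h_S\Lambda_S-h_N\Lambda_N=h_N\cL_\mu+(h_S-h_N)\Lambda_S$ is a
difference of an antarctic and an arctic one, so its action vanishes. Both terms
on the right have order four, and we find
\begin{equation}
0=\int\rd^Dx\,\big(h\mu+v^m\pa_mh\big)~,\qquad
v^m=-\frac14\,e\,e_a{}^m\ve^{\al\bt\g\dl}\g^a_{\al\bt}w_{\g\dl}~.
\end{equation}
As $h$ is arbitrary, $\mu=\pa_mv^m$. The matrices $\g^a$ are linearly
independent, so every vector density $v^m$ arises from some $w$. Eq.
(\ref{diff}) now gives $\cL_{\pa_mv^m}\simeq0$, which completes the proof.

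Tropical Lagrangians modulo arctic and antarctic ones are thus in one-to-one
correspondence with component Lagrangians modulo divergences. In particular, a
component action $\int\mu$ is locally supersymmetric exactly when $\cL_\mu$
transforms as a projective multiplet up to arctic and antarctic terms. In this
sense every locally supersymmetric action on these backgrounds has projective
form. We do not claim that its Lagrangian can always be chosen to be a
covariant expression in the fields.

\begin{thebibliography}{99}
\small

\bibitem{KLR} A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek, Phys.\ Lett.\ B
{\bf 147} (1984) 297; U.~Lindstr\"om and M.~Ro\v cek, Commun.\ Math.\ Phys.\
{\bf 115} (1988) 21.

\bibitem{KT1} S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli, ``Five-dimensional
superfield supergravity,'' arXiv:0710.3440.

\bibitem{Howe} P.~S.~Howe, ``Off-shell $N=2$ and $N=4$ supergravity in five
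dimensions,'' in {\it Quantum Structure of Space and Time}, Cambridge
University Press, 1982.

\bibitem{KTAdS} S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli,
``Five-dimensional $N=1$ AdS superspace: Geometry, off-shell multiplets and
dynamics,'' arXiv:0704.1185.

\bibitem{KT2} S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli, ``5D supergravity
and projective superspace,'' arXiv:0712.3102.

\bibitem{KT3} S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli, ``Super-Weyl
invariance in 5D supergravity,'' arXiv:0802.3953.

\bibitem{KLRT} S.~M.~Kuzenko, U.~Lindstr\"om, M.~Ro\v cek and
G.~Tartaglino-Mazzucchelli, ``4D $N=2$ supergravity and projective
superspace,'' arXiv:0805.4683.

\bibitem{KLT} S.~M.~Kuzenko, U.~Lindstr\"om and G.~Tartaglino-Mazzucchelli,
``Off-shell supergravity-matter couplings in three dimensions,''
arXiv:1101.4013.

\bibitem{LT} W.~D.~Linch III and G.~Tartaglino-Mazzucchelli, ``Six-dimensional
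supergravity and projective superfields,'' arXiv:1204.4195.

\bibitem{KT4} S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli, ``Different
representations for the action principle in 4D $N=2$ supergravity,''
arXiv:0812.3464.

\bibitem{BN} D.~Butter and J.~Novak, ``Component reduction in $N=2$
supergravity: the vector, tensor, and vector-tensor multiplets,''
arXiv:1201.5431.

\bibitem{Butter} D.~Butter, ``A new approach to curved projective superspace,''
arXiv:1406.6235.

\bibitem{BKT} D.~Butter, S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli,
``Nonlinear sigma models with AdS supersymmetry in three dimensions,''
arXiv:1210.5906.

\bibitem{KN} S.~M.~Kuzenko and J.~Novak, ``Supergravity-matter actions in three
dimensions and Chern-Simons terms,'' arXiv:1401.2307.

\bibitem{ALR} C.~Arias, W.~D.~Linch III and A.~K.~Ridgway, ``Superforms in
simple six-dimensional superspace,'' arXiv:1402.4823.

\bibitem{BKNTh} D.~Butter, S.~M.~Kuzenko, J.~Novak and S.~Theisen, ``Invariants
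for minimal conformal supergravity in six dimensions,'' arXiv:1606.02921.

\bibitem{GIOS} A.~S.~Galperin, E.~A.~Ivanov, V.~I.~Ogievetsky and
E.~Sokatchev, Class.\ Quant.\ Grav.\ {\bf 4} (1987) 1255.

\bibitem{Neitzke} A.~Neitzke, ``A note on conformal symmetry in projective
superspace,'' arXiv:0811.2048.

\bibitem{RS} A.~A.~Rosly and A.~S.~Schwarz, Commun.\ Math.\ Phys.\ {\bf 105}
(1986) 645.

\bibitem{McArthur} I.~N.~McArthur, Class.\ Quant.\ Grav.\ {\bf 1} (1984) 233.

\bibitem{GKS} M.~T.~Grisaru, M.~E.~Knutt-Wehlau and W.~Siegel, ``A superspace
normal coordinate derivation of the density formula,'' hep-th/9711120.

\bibitem{GGKS} S.~J.~Gates, Jr., M.~T.~Grisaru, M.~E.~Knutt-Wehlau and
W.~Siegel, ``Component actions from curved superspace: Normal coordinates and
ectoplasm,'' hep-th/9711151.

\bibitem{BKNT3} D.~Butter, S.~M.~Kuzenko, J.~Novak and
G.~Tartaglino-Mazzucchelli, ``Conformal supergravity in three dimensions: New
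off-shell formulation,'' arXiv:1305.3132.

\bibitem{Butter4} D.~Butter, ``$N=2$ conformal superspace in four dimensions,''
arXiv:1103.5914.

\bibitem{BKNT5} D.~Butter, S.~M.~Kuzenko, J.~Novak and
G.~Tartaglino-Mazzucchelli, ``Conformal supergravity in five dimensions: New
approach and applications,'' arXiv:1410.8682.

\end{thebibliography}

\end{document}
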